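\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\df}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Distributions of Aggregate Opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several experts share a prior on a bounded real state, observe arbitrarily correlated private signals, and report their posterior means. We determine every distribution that their highest report, their median report, or any other order statistic of their reports can have. The result holds for every prior, every number of experts, and every max--min voting rule. A distribution is implementable if and only if it passes two one-sided tests, and the rule enters only through the fractional packing numbers of its winning and blocking coalitions. Each test is decided by matching high states to high opinions in positively assortative order. For opinions about an event, the characterization is a single explicit inequality. It contains Strassen's convex order criterion and the Dubins--Pitman bound on the expected maximum as special cases. We also give a duality formula for a designer who wants the aggregate opinion to be high.

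\bigskip
\noindent\emph{JEL Classification:} C61, D71, D82, D83
\end{abstract}

\maketitle

\section{Introduction}

Many decisions depend on one number extracted from the opinions of several differently informed people. In \emph{forecast aggregation}, it may be the median of a panel's predictions. In \emph{committee persuasion}, it is the position of the pivotal member. In the theory of \emph{coherent opinions} \citep{DP,DDM}, the classical object is the most optimistic expert's probability of an event. Each setting raises the same question: as the experts' information varies, which distributions can this number have?

For one expert, the answer is the set of mean-preserving contractions of the prior \citep{Blackwell,Strassen}. For the maximum over nested information sets, it was found by \citet{KR}. For experts whose information is not nested, there are sharp bounds on particular statistics, beginning with the expected maximum \citep{DP}, and \citet{BP} pose the general problem of finding sharp bounds on expected functions of coherent opinions. To our knowledge, the set of possible distributions has not been determined even for the larger of two probability forecasts.

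We determine this set for every prior on a bounded interval and every order statistic. A simple case shows what is involved. Let the state $\theta$ be uniform on $[0,1]$, and ask whether the larger of two posterior means can be uniform on $[a,1]$. Toss a coin to name one expert the leader, without telling either expert the result. Recommend the report $a+(1-a)\theta$ to the leader. Recommend $2\theta-1$ to the other expert if $\theta\geq(1+a)/2$, and recommend $\theta$ otherwise. The leader's report is the larger one, and it has the desired distribution.

It remains to see whether the recommendations are posterior means. As leader, an expert reports $y\in[a,1]$ in a state below $y$. The shortfall, weighted by its density, is $a(1-y)/(1-a)^2$. As follower, she reports $y$ in the state $(1+y)/2$, which yields a weighted surplus of $(1-y)/4$. Her truthful reports contribute nothing. The two amounts cancel for every $y$ when $a=3-2\sqrt2$. Our results imply that no information structure achieves a larger $a$.

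The general solution uses the same accounting. A target distribution creates a \emph{deficit} at each level of opinion that the prior cannot support by pooling states. Experts who are not needed to determine the aggregate can cover these deficits, by reporting moderate opinions in high states. The amount of such spare capacity depends on one number attached to the rule. A target is implementable exactly when its deficits can be covered, and the same holds after the order of states is reversed (Theorem \ref{t:main}). To check this, it suffices to assign the highest states to the highest deficits (Theorem \ref{t:match}). The same accounting gives the value of persuading the group (Theorem \ref{t:opt}).

The closest antecedent is \citet{DP}, whose extremal example has experts take turns being optimistic in bad states. We use that device too. \citet{CO} prove a sharp Doob-type $L^p$ estimate for the maximum of conditional expectations along several filtrations. For a binary state, \citet{AB19} solve private persuasion problems in which each receiver cares about one belief threshold, \citet{ABST} characterize feasible joint distributions of beliefs by no-trade inequalities, and \citet{AB22} characterize feasible empirical distributions of a population's beliefs. Our contribution is an explicit description of the whole distribution of the aggregate, for an arbitrary prior, together with an information structure that attains it.

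\section{Implementable Distributions of Aggregate Opinions}

This section states the characterization.

Fix a prior $F$ on $[0,1]$ and a set of experts $N=\{1,\dots,n\}$. A \emph{coherent family} is a random vector $(\theta,X_1,\dots,X_n)$ such that $\theta\sim F$ and $\E[\theta\mid X_i]=X_i$ for each $i$. These are exactly the joint distributions of the state and the posterior means that can be produced by private signals.

A \emph{rule} is a nonempty family $\W$ of nonempty subsets of $N$, called winning coalitions, that is closed under taking supersets. The \emph{aggregate opinion} is
\[
A(x_1,\dots,x_n)=\max_{S\in\W}\ \min_{i\in S}x_i .
\]
These are the generalized median rules of \citet{Moulin} without constant terms. A distribution $H$ is \emph{implementable} if $A(X_1,\dots,X_n)\sim H$ for some coherent family. Write $\HH$ for the set of implementable distributions.

A coalition is \emph{blocking} if it meets every winning coalition. The blocking coalitions form a rule $\B$. Let
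\[
\nu=\max\Big\{\sum_{S\in\W}\lambda_S:\ \lambda\geq0,\ \sum_{S\ni i}\lambda_S\leq1\text{ for all }i\Big\}
\]
be the fractional packing number of $\W$, and let $\tilde\nu$ be that of $\B$. Both are at least $1$. For the $k$th highest opinion, the winning coalitions are those with at least $k$ members, so
\[
\nu=\frac nk,\qquad \tilde\nu=\frac{n}{n-k+1}.
\]

We next define the deficits of a distribution $H$ on $[0,1]$. List states and opinions from the top down, by setting $f(u)=F^{-1}(1-u)$ and $h(u)=H^{-1}(1-u)$ for $u\in(0,1)$, where $F^{-1}(p)=\inf\{x:F(x)\geq p\}$. We call $u$ a \emph{rank}. Let
\[
D(u)=\int_0^u\big(h(r)-f(r)\big)\df r,\qquad \ol D(u)=\max_{0\leq r\leq u}D(r).
\]
The \emph{deficit measure} $\sigma$ of $(F,H)$ is the image under $h$ of the measure $\df\ol D$. Thus, reading from the top, a deficit is recorded at opinion $h(u)$ whenever the cumulative excess of opinions over states reaches a new maximum.

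Let $C_+$ be the set of nonnegative continuous functions on $[0,1]$. For $\psi\in C_+$, put
\[
\psi^*(\theta)=\max_{y\in[0,1]}\psi(y)(\theta-y)\ \geq 0 .
\]
We say that $(F,H)$ \emph{passes the $\nu$-test} if
\begin{equation}\label{e:test}
\int\psi\,\df\sigma\leq(\nu-1)\int\psi^*\,\df F\qquad\text{for all }\psi\in C_+ .
\end{equation}
Finally, let $\tilde F$ and $\tilde H$ be the images of $F$ and $H$ under $x\mapsto1-x$.

\begin{theorem}\label{t:main}
A distribution $H$ is implementable if and only if $(F,H)$ passes the $\nu$-test and $(\tilde F,\tilde H)$ passes the $\tilde\nu$-test. In that case it is implemented by a coherent family in which the experts never hold more than two distinct opinions at once.
\end{theorem}

To interpret \eqref{e:test}, think of $\psi(y)$ as the price of a unit of surplus at opinion $y$. An expert who reports $y$ in state $\theta$ supplies $\theta-y$ units, so $\psi^*(\theta)$ is the most that her report can earn in that state. Coherence requires that her surplus at each opinion sum to zero. Determining the aggregate takes one winning coalition, and the group contains $\nu$ such coalitions in the fractional sense. This leaves a spare capacity of $\nu-1$, and the test says that its earnings cover the deficits at all prices.

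For sufficiency, we cut the ranks at a point where $D$ is largest. All deficits of $(F,H)$ lie on the side of the high states, and all deficits of $(\tilde F,\tilde H)$ lie on the side of the low states. On the first side, a random winning coalition reports the target, while the remaining experts make lower reports that cover the deficits. On the second side, a random blocking coalition reports the target, while the remaining experts make higher reports. Since the two constructions use disjoint parts of the prior, they do not interfere.

With one expert, $\nu=\tilde\nu=1$, and the tests reduce to $D\leq0$ and $D(1)=0$. This is the usual criterion for $H$ to be a mean-preserving contraction of $F$.

\section{Testing Implementability by Matching}

Condition \eqref{e:test} ranges over all price functions. This section replaces it with a direct calculation.

\begin{theorem}\label{t:match}
Let $\sigma$ be a finite measure on $[0,1]$.
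\begin{enumerate}
\item Suppose that $\sigma$ consists of atoms $\sigma_1,\dots,\sigma_m$ at points $y_1>\dots>y_m$. Then \eqref{e:test} holds if and only if there are ranks $0=v_0\leq v_1\leq\dots\leq v_m\leq1$ with
\begin{equation}\label{e:match}
(\nu-1)\int_{v_{j-1}}^{v_j}\big(f(r)-y_j\big)_+\df r=\sigma_j\qquad(j=1,\dots,m).
\end{equation}
One may take each $v_j$ to be the smallest solution given $v_{j-1}$.
\item In general, \eqref{e:test} holds if and only if, for every integer $\ell\geq1$, it holds for the image of $\sigma$ under $y\mapsto2^{-\ell}\lfloor2^\ell y\rfloor$.
\end{enumerate}
\end{theorem}

So a target with $m$ atoms is checked by solving at most $m$ scalar equations in turn for each of the two tests. The highest states go to the highest deficits because that is where they have a comparative advantage: for $\theta>y>y'$, the ratio $(\theta-y)/(\theta-y')$ increases with $\theta$. Positively assortative pairing of high and low states is also the technique by which \citet{KW} implement all distributions of a single agent's posterior quantile. There the weights within a pair are fixed, whereas here they are set by the deficits.

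When the state is the indicator of an event, one inequality suffices.

\begin{corollary}\label{c:event}
Let $F$ put probability $p\in(0,1)$ on $1$ and probability $1-p$ on $0$. Suppose that the mean of $H$ is at least $p$, and let $u_0$ be the smallest rank with $\int_0^{u_0}h(u)\df u=p$. Then $H$ is implementable if and only if
\begin{equation}\label{e:event}
\int_{u_0}^1\frac{h(u)}{1-h(u)}\,\df u\leq(\nu-1)p,
\end{equation}
where $1/0=\infty$. If the mean of $H$ is at most $p$, the same criterion applies with $\tilde H$, $1-p$, and $\tilde\nu$ in place of $H$, $p$, and $\nu$.
\end{corollary}

In words, discard the highest opinions until they account for the prior probability of the event. The odds of the remaining opinions must then integrate to at most $(\nu-1)p$.

The example in the introduction also has an exact solution for every rule.

\begin{corollary}\label{c:uniform}
Let $F$ be uniform on $[0,1]$ and let $a\in[0,1)$. The uniform distribution on $[a,1]$ is implementable if and only if $a\leq(\sqrt\nu-1)/(\sqrt\nu+1)$.
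\end{corollary}

\section{Optimal Distributions of Aggregate Opinions}

We now consider a designer who chooses the experts' signals and receives $V(x)$ when the aggregate opinion is $x$. For an arbitrary $V$, Theorem \ref{t:main} describes her feasible set. When she prefers higher opinions, only one of the two tests matters, and her value has a dual representation.

\begin{theorem}\label{t:opt}
If $V$ is continuous and nondecreasing, then
\begin{multline}\label{e:dual}
\max_{H\in\HH}\int V\df H\\
=\inf_{\psi\in C_+}\int\Big(\max_{x\in[0,1]}\big\{V(x)+\psi(x)(\theta-x)\big\}+(\nu-1)\psi^*(\theta)\Big)\df F(\theta).
\end{multline}
\end{theorem}

The first term in the integrand is a convex function of $\theta$ that lies above $V$. It plays the role of the price function in persuasion of a single receiver \citep{Kolotilin,DM}. The second term is the rent earned by spare experts. As an infimum of nondecreasing affine functions of $\nu$, the designer's value is nondecreasing and concave in $\nu$.

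For an event and a linear objective, the value is explicit.

\begin{corollary}\label{c:mean}
If $\theta$ is the indicator of an event of probability $p\in(0,1)$, then the largest expected aggregate opinion is
\[
\frac{p(\nu-p)}{1+(\nu-2)p}.
\]
Moreover, given two rules, the implementable set of the first is contained in that of the second for every prior if and only if both packing numbers of the first are at most the corresponding numbers of the second.
\end{corollary}

For the highest of $n$ opinions we have $\nu=n$, and the formula is the bound of \citet{DP}. For the median of three opinions about an event of probability $1/2$, it gives $2/3$.

\section{Discussion}

The results apply whenever agents act on their own posterior means. Suppose first that each of $2k-1$ committee members votes sincerely for her posterior mean and the median vote is adopted. Then $\nu=\tilde\nu=2-1/k$. However large the committee, a designer with an increasing objective can therefore do no better than she could by persuading two experts and acting on the more optimistic one. By the concavity of \eqref{e:dual} in $\nu$, her value approaches that benchmark as $k$ grows.

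Suppose next that $n\geq2$ bidders in a common-value second-price auction ignore the winner's curse and bid their posterior means. The price is the second highest opinion. Theorem \ref{t:main}, with $\nu=n/2$ and $\tilde\nu=n/(n-1)$, gives all distributions of the price that are consistent with a given distribution of the value.

The theorems do not cover agents who condition on being pivotal. They also concern one aggregate at a time. The joint distribution of the highest and lowest opinions, which governs the disagreement studied by \citet{BP}, is outside their scope. Our construction relies on being free to place the reports of nonpivotal experts anywhere on one side of the aggregate, and fixing a second order statistic removes that freedom.

\section{Proofs}

We use the following form of Strassen's theorem \citep{Strassen}. Let $g_1,g_2$ be nonincreasing $[0,1]$-valued functions on an interval $(a,b)$, with $\int_a^ug_1\leq\int_a^ug_2$ for all $u\in[a,b]$. Then the images of Lebesgue measure on $(a,b)$ under $g_1$ and $g_2$ admit a coupling $(M,\theta)$ with $\E[\theta\mid M]\geq M$. If $\int_a^bg_1=\int_a^bg_2$, then $\E[\theta\mid M]=M$.

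Two elementary facts will be used repeatedly. First, let $C=\{u\in[0,1]:D(u)=\ol D(u)\}$, a closed set. The function $\ol D$ is Lipschitz, is locally constant off $C$, and has derivative $h-f$ almost everywhere on $C$. Hence $h\geq f$ almost everywhere on $C$, and
\begin{equation}\label{e:sigma}
\int\psi\,\df\sigma=\int_{C_0}\psi(h)(h-f)\,\df u,\qquad C_0=\{u\in C\cap(0,1):f(u)\leq h(u)\}.
\end{equation}
Second, it suffices to check \eqref{e:test} for nondecreasing $\psi$. Indeed, replacing $\psi(y)$ by $\max_{z\leq y}\psi(z)$ does not decrease the left side and does not change $\psi^*$, because $\psi(z)(\theta-y)\leq\psi(z)(\theta-z)$ for $z\leq y$.

For a finite measure $\gamma$ on pairs $(\theta,y)\in[0,1]^2$, let $\gamma_1$ be its first marginal, and define its \emph{supply} $s_\gamma$ by
\[
s_\gamma(B)=\int\1\{y\in B\}(\theta-y)_+\,\df\gamma(\theta,y).
\]
Call $\gamma$ a \emph{plan} for $\sigma$ if $\gamma_1\leq(\nu-1)F$ and $s_\gamma\geq\sigma$.

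\begin{lemma}\label{l:plan}
A finite measure $\sigma$ satisfies \eqref{e:test} if and only if it has a plan. In that case, it has a plan $\gamma$ such that
\begin{enumerate}
\item $\gamma$ is concentrated on $\{\theta>y\}$ and $s_\gamma=\sigma$;
\item for some $t\in[0,1]$, the measure $\gamma_1$ vanishes on $[0,t)$ and equals $(\nu-1)F$ on $(t,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Gamma=\{\gamma\geq0:\gamma_1\leq(\nu-1)F\}$ is convex and weak$^*$ compact, and $\gamma\mapsto s_\gamma$ is linear and continuous. For $\psi\in C_+$, sending each $\theta$ to the largest maximizer of $\psi(y)(\theta-y)$ shows that
\[
\max_{\gamma\in\Gamma}\int\psi\,\df s_\gamma=(\nu-1)\int\psi^*\df F .
\]
So a plan implies \eqref{e:test}. Conversely, the set $\{s_\gamma-\rho:\gamma\in\Gamma,\ \rho\geq0\}$ of signed measures is convex and weak$^*$ closed. If it does not contain $\sigma$, some continuous $\psi$ strictly separates $\sigma$ from it. Since $\rho$ is arbitrary, $\psi\geq0$, and \eqref{e:test} fails.

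The plans form a compact set, so we may choose a plan $\gamma$ of least total mass. Write $\sigma=g\,s_\gamma$ with $0\leq g\leq1$. Then $g(y)\1\{\theta>y\}\gamma$ is also a plan, so by minimality it equals $\gamma$. Thus every plan of least mass satisfies (1).

If $\gamma=0$, take $t=1$. Otherwise let $t$ be the minimum of the support of $\gamma_1$, and let $\rho=(\nu-1)F-\gamma_1$. Suppose that $\rho([t',1])>0$ for some $t'>t$. Remove from $\gamma$ a small positive multiple of its restriction to $\{\theta<t'\}$. Add a measure with the same $y$-marginal as the removed part, in which $\theta$ is drawn independently from the normalized restriction of $\rho$ to $[t',1]$. The result is a plan with the same mass and a supply that strictly exceeds $\sigma$, contradicting (1). Hence $\rho((t,1])=0$, which gives (2).
\end{proof}

\begin{lemma}\label{l:nec}
Let $(\theta,Y,Z)$ take values in $[0,1]^3$, with $\theta\sim F$ and
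\begin{equation}\label{e:balance}
\E[\psi(Y)(\theta-Y)]+(\nu-1)\E[\psi(Z)(\theta-Z)]\geq0\qquad\text{for all }\psi\in C_+ .
\end{equation}
If the distribution of $Y$ first-order stochastically dominates $H$, then $(F,H)$ passes the $\nu$-test.
\end{lemma}

\begin{proof}
We may assume that $\sigma\neq0$. Let $L$ be its support. Fix $z\in L$, and let $m$ be the probability that $H$ assigns to $[z,1]$. Then $h\geq z$ on $(0,m)$ and $h<z$ on $(m,1)$, so $\sigma([z,1])=\ol D(m)$. We claim that
\begin{equation}\label{e:claim}
\ol D(m)=D(m)\qquad\text{and}\qquad f\leq z\text{ on }(m,1).
\end{equation}
By \eqref{e:sigma}, there are $u_j\in C_0$ with $h(u_j)\to z$. If $u_j\leq m$, then $h-f\geq z-h(u_j)$ on $(u_j,m)$. Since $u_j\in C$, this gives $\ol D(m)\leq D(m)+|h(u_j)-z|$. So the first claim holds if $u_j\leq m$ infinitely often. Otherwise $u_j>m$ for large $j$. As $h$ is nonincreasing and less than $z$ on $(m,1)$, we then have $u_j\to m$, and $m\in C$ because $C$ is closed. In either case, each $u\in(m,1)$ exceeds $u_j$ for infinitely many $j$, and for these $j$ we have $f(u)\leq f(u_j)\leq h(u_j)$. This proves \eqref{e:claim}.

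Let $m'=\PP(Y\geq z)\geq m$. The integral of $\theta$ over an event of probability $m'$ is at most $\int_0^{m'}f$. Therefore
\begin{align*}
\E[\1\{Y\geq z\}(Y-\theta)]&=\E[(Y-z)_+]+\E[\1\{Y\geq z\}(z-\theta)]\\
&\geq\int_0^m(h-z)\,\df u+\int_0^{m'}(z-f)\,\df u\ \geq\ D(m)=\sigma([z,1]),
\end{align*}
where the last two steps use \eqref{e:claim}.

Now fix a nondecreasing $\psi\in C_+$. Let $\psi_L(y)$ be the value of $\psi$ at the largest point of $L\cap[0,y]$, or $0$ if this set is empty. Then $0\leq\psi_L\leq\psi$, with $\psi_L=\psi$ on $L$. Also, $\psi_L$ is nondecreasing and right-continuous, and $\psi_L(y)=\mu([0,y])$ for a finite measure $\mu$ concentrated on $L$. Integrating the last display against $\df\mu(z)$ gives
\[
\int\psi\,\df\sigma\leq\E[\psi_L(Y)(Y-\theta)].
\]
Condition \eqref{e:balance} says that a certain signed measure is nonnegative, so it extends to all nonnegative bounded Borel functions. Applying it to $\psi_L$ yields
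\[
\int\psi\,\df\sigma\leq(\nu-1)\E[\psi_L(Z)(\theta-Z)]\leq(\nu-1)\E[\psi^*(\theta)].\qedhere
\]
\end{proof}

\begin{lemma}\label{l:suff}
Suppose that $(F,H)$ passes the $\nu$-test, and let $u^*$ maximize $D$ on $[0,1]$. Then there is a measure $Q$ of mass $u^*$ on vectors $(\theta,X_1,\dots,X_n)\in[0,1]^{n+1}$ such that
\begin{enumerate}
\item $\theta$ and $A(X_1,\dots,X_n)$ are distributed as $f$ and $h$ on $(0,u^*)$;
\item $\int\psi(X_i)(\theta-X_i)\,\df Q=0$ for every $i$ and every bounded Borel $\psi$;
\item almost everywhere, $X_1,\dots,X_n$ take at most two distinct values.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the aggregate $M$, then a second opinion $Z\leq M$, and finally the individual reports. We write $Q$ for the measure at every stage of this construction.

\emph{Step 1: the aggregate.} Both $0$ and $u^*$ belong to $C$, and $\ol D$ is constant on $[u^*,1]$. The set $(0,u^*)\setminus C$ is a countable union of disjoint open intervals $(a,b)$ with endpoints in $C$. On each of them, $D\leq D(a)=D(b)$. Strassen's theorem therefore couples $M$ and $\theta$, distributed as $h$ and $f$ on $(a,b)$, so that $\E[\theta\mid M]=M$. Call the sum of these couplings the \emph{pooled part}. The \emph{contact part} is the image of Lebesgue measure on $C_0\cap(0,u^*)$ under $u\mapsto(M,\theta)=(h(u),f(u))$. Let $Q$ be the sum of the two parts, retaining a label that records the part and the interval. By \eqref{e:sigma},
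\begin{equation}\label{e:deficit}
\int\psi(M)(\theta-M)\,\df Q=-\int\psi\,\df\sigma .
\end{equation}

For $\sigma$-almost every $y$, there is a rank $u_y\in C_0\cap(0,u^*)$ with $h(u_y)=y$. All such $y$ have the following two properties.
\begin{enumerate}
\item[(a)] The $\theta$-marginal of $Q$ agrees with $F$ on $(y,1]$. This is because $f(u)\leq f(u_y)\leq y$ for all $u\geq u^*$.
\item[(b)] Outside a $Q$-null set that does not depend on $y$, the inequality $\theta>y$ implies $M\geq y$. On the contact part this follows from $M\geq\theta$. On the coupling for $(a,b)$, the inequality $\theta>y\geq f(u_y)$ forces $a<u_y$. Since $u_y\in C$, we get $b\leq u_y$, so $M\geq h(u_y)=y$.
\end{enumerate}

\emph{Step 2: the second opinion.} Take $\gamma$ and $t$ from Lemma \ref{l:plan}. Write $\gamma_1=q\cdot(\nu-1)F$, where $0\leq q\leq1$, with $q=0$ below $t$ and $q=1$ above $t$. Mark each point of $Q$ as a \emph{donor} with probability $q(\theta)$. For a donor, draw $Z$ from the conditional distribution of $y$ given $\theta$ under $\gamma$. If $\gamma=0$, there are no donors.

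By part (1) of Lemma \ref{l:plan}, $\theta>y$ holds $\gamma$-almost everywhere, and the $y$-marginal of $\gamma$ is absolutely continuous with respect to $\sigma$. So (a) implies that $\nu-1$ times the distribution of $(\theta,Z)$ among donors is $\gamma$, and (b) implies that $Z\leq M$ for donors. In particular,
\begin{equation}\label{e:donors}
(\nu-1)\int_{\text{donors}}\psi(Z)(\theta-Z)\,\df Q=\int\psi\,\df\sigma .
\end{equation}

We define $Z\leq M$ for the other points so that they add nothing to this integral. On the contact part, set $Z=\theta$. On the pooled part with $M\geq t$, a nondonor has $\theta\leq t\leq M$, and we again set $Z=\theta$. It remains to treat the pooled part with $M<t$. Taking conditional expectations within the pooled part, let
\[
\alpha(M)=\E[(\theta-M)_+\1\{\text{nondonor}\}\mid M],\qquad\beta(M)=\E[(M-\theta)_+\mid M].
\]
Then $\alpha\leq\beta$, because $\E[\theta\mid M]=M$. Every point with $\theta<M<t$ is a nondonor. For such a point, set $Z=M$ with probability $\alpha(M)/\beta(M)$, where $0/0=0$, and set $Z=\theta$ otherwise. For a nondonor with $\theta\geq M$, set $Z=M$. Given $M$, the positive and negative contributions to $\psi(Z)(\theta-Z)$ then cancel. Together with \eqref{e:deficit} and \eqref{e:donors}, this gives
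\begin{equation}\label{e:exact}
\int\big[\psi(M)(\theta-M)+(\nu-1)\psi(Z)(\theta-Z)\big]\df Q=0 .
\end{equation}

\emph{Step 3: the reports.} Let $\lambda$ be an optimal fractional packing of $\W$. Independently of everything else, draw a winning coalition $S$ with probability $\lambda_S/\nu$.\footnote{This is a minimum-load access strategy for a quorum system; see \citet{NW}.} Each expert belongs to it with probability at most $1/\nu$. By adding nonmembers with suitable probabilities, enlarge it to a winning coalition $G$ that contains each expert with probability exactly $1/\nu$. Set $X_i=M$ for $i\in G$ and $X_i=Z$ otherwise. Since $G$ is winning and $Z\leq M$, the aggregate is $M$. This proves (1) and (3). The integral in (2) is $1/\nu$ times the left side of \eqref{e:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We have $A(x)\leq z$ if and only if $\{i:x_i>z\}$ is not winning, that is, if and only if $\{i:x_i\leq z\}$ is blocking. Hence the aggregate of $(1-x_1,\dots,1-x_n)$ under $\B$ is $1-A(x)$. Reflection therefore exchanges $(F,H,\W,\nu)$ with $(\tilde F,\tilde H,\B,\tilde\nu)$.

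For necessity, take a coherent family whose aggregate $M$ has distribution $H$. By linear programming duality, there are weights $w_i\geq0$ with $\sum_iw_i=\nu$ and $w(S):=\sum_{i\in S}w_i\geq1$ for every $S\in\W$. The random coalition $S=\{i:X_i\geq M\}$ is winning. Put $c_i=w_i\1\{i\in S\}/w(S)$, so that $0\leq c_i\leq w_i$ and $\sum_ic_i=1$.

Conditional on the family, let $Y=X_i$ with probability $c_i$, and let $Z=X_i$ with probability $(w_i-c_i)/(\nu-1)$. If $\nu=1$, then $c_i=w_i$, and we take $Z=\theta$. Then $Y\geq M$, and the left side of \eqref{e:balance} equals
\[
\sum_iw_i\,\E[\psi(X_i)(\theta-X_i)]=0 .
\]
By Lemma \ref{l:nec}, $(F,H)$ passes the $\nu$-test. The other test follows by reflection.

For sufficiency, let $u^*$ maximize $D$. The function $D$ for the pair $(\tilde F,\tilde H)$ is $\tilde D(u)=D(1-u)-D(1)$, which is maximized at $1-u^*$. Apply Lemma \ref{l:suff} to $(F,H,\W)$ at $u^*$. Apply it also to $(\tilde F,\tilde H,\B)$ at $1-u^*$, and reflect the result. Under the second measure, the state and the aggregate are distributed as $f$ and $h$ on $(u^*,1)$. The sum of the two measures is thus a probability measure under which $\theta\sim F$ and the aggregate has distribution $H$. Property (2) of the lemma gives $\E[\theta\mid X_i]=X_i$, and property (3) gives the last assertion of the theorem.
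\end{proof}

\begin{proof}[Proof of Theorem \ref{t:match}]
The case $\nu=1$ is immediate, so let $\nu>1$. For part (1), Lemma \ref{l:plan} shows that \eqref{e:test} holds if and only if there are measurable functions $g_1,\dots,g_m\geq0$ on $(0,1)$ with $\sum_jg_j\leq1$ and
\begin{equation}\label{e:g}
(\nu-1)\int_0^1(f-y_j)_+\,g_j\,\df r\geq\sigma_j\qquad(j=1,\dots,m).
\end{equation}
Ranks satisfying \eqref{e:match} give such functions, namely $g_j=\1_{(v_{j-1},v_j)}$.

For the converse we use induction. Suppose that $v_{j-1}$ has been defined, and that $g_j,\dots,g_m$ sum to at most $1$, satisfy their constraints in \eqref{e:g}, and vanish on $(0,v_{j-1})$. Reduce $g_j$ so that its constraint binds and it vanishes where $f\leq y_j$. Equation \eqref{e:match} has a smallest solution $v_j\in[v_{j-1},1]$, and $f>y_j$ on $I=(v_{j-1},v_j)$. Define
\[
P=\int_I(f-y_j)(1-g_j)\,\df r=\int_{v_j}^1(f-y_j)g_j\,\df r,\qquad P_l=\int_I(f-y_j)g_l\,\df r\quad(l>j).
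\]
Then $\sum_{l>j}P_l\leq P$. If $P=0$, the functions $g_l$ with $l>j$ already vanish almost everywhere on $I$.

If $P>0$, replace each such $g_l$ by $(g_l+P_lg_j/P)\1_{(v_j,1)}$. The new functions sum to at most $1$. The ratio $\kappa=(f-y_l)/(f-y_j)$ is nondecreasing in the rank on $\{f>y_j\}$, and this set contains $v_j$ because $P>0$. Consequently,
\[
\int_I(f-y_l)g_l\,\df r\leq\kappa(v_j)P_l\leq\frac{P_l}{P}\int_{v_j}^1(f-y_l)g_j\,\df r .
\]
So the new functions satisfy their constraints, and the induction continues.

For part (2), restrict attention to nondecreasing $\psi\in C_+$. Rounding down does not increase $\int\psi\,\df\sigma$, and the rounded integrals converge to it as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:event}]
Here $f=1$ on $(0,p)$ and $f=0$ on $(p,1)$. Thus $D\leq0$ on $[0,p]$, while $D(u)=\int_0^uh-p$ is nondecreasing on $[p,1]$. It follows that $u_0\geq p$ and $\df\ol D=h(u)\1\{u>u_0\}\df u$. Since $D$ is maximized at $1$, the deficit measure of $(\tilde F,\tilde H)$ is zero, and that pair passes its test.

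Next, $\int\psi^*\df F=p\max_y\psi(y)(1-y)$. Hence \eqref{e:test} is equivalent to
\[
\int\frac{\df\sigma(y)}{1-y}\leq(\nu-1)p .
\]
This inequality is sufficient because $\psi(y)\leq\psi^*(1)/(1-y)$ for $y<1$. It is necessary by taking $\psi(y)=\min\{K,1/(1-y)\}$ and letting $K\to\infty$. It is the same as \eqref{e:event}. The remaining case follows by reflection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:uniform}]
We have $D(u)=au^2/2$. So the reflected test holds, and $\sigma$ has density $a(1-y)/(1-a)^2$ on $[a,1]$. The stated bound on $a$ is equivalent to $4a\leq(\nu-1)(1-a)^2$.

Suppose that this inequality holds. Assign the whole capacity of each state $\theta\geq(1+a)/2$ to the opinion $y=2\theta-1$. The resulting supply has density $(\nu-1)(1-y)/4$ on $[a,1]$, so we have a plan.

Conversely, fix $c\in(1,2)$ and let $\psi(y)=\min\{K,(1-y)^{-c}\}$. For $\theta<1$,
\[
\psi^*(\theta)\leq\sup_{x>0}x^{-c}\big(x-(1-\theta)\big)=\frac{(c-1)^{c-1}}{c^c}(1-\theta)^{1-c}.
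\]
Substitute into \eqref{e:test}, let $K\to\infty$, and multiply by $2-c$. This gives
\[
a(1-a)^{-c}\leq(\nu-1)\frac{(c-1)^{c-1}}{c^c}.
\]
Letting $c\to2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Let $\Pi$ be the convex and weak$^*$ compact set of distributions of $(\theta,Y,Z)\in[0,1]^3$ with $\theta\sim F$. The function
\[
\Lambda(\pi,\psi)=\E_\pi\big[V(Y)+\psi(Y)(\theta-Y)+(\nu-1)\psi(Z)(\theta-Z)\big]
\]
is affine and continuous in each of $\pi\in\Pi$ and $\psi\in C_+$. The minimax theorem of \citet{Sion} therefore gives $\max_\pi\inf_\psi\Lambda=\inf_\psi\max_\pi\Lambda$. Maximizing state by state shows that the right side is the right side of \eqref{e:dual}. The left side is the maximum of $\E V(Y)$ subject to \eqref{e:balance}. Call this common value $V^*$.

The proof of Theorem \ref{t:main} associates with any coherent family a triple that satisfies \eqref{e:balance} and has $Y$ at least as large as the aggregate. Thus $\int V\df H\leq V^*$ for all $H\in\HH$.

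Conversely, take an optimal triple, and let $H$ be the distribution of $Y$. By Lemma \ref{l:nec}, $(F,H)$ passes the $\nu$-test. Let $u^*$ maximize $D$, and use Lemma \ref{l:suff} on the ranks $(0,u^*)$. For $u\geq u^*$ we have $\int_{u^*}^uh\leq\int_{u^*}^uf$. Strassen's theorem then couples $M$ and $\theta$, distributed as $h$ and $f$ on $(u^*,1)$, so that $\E[\theta\mid M]\geq M$. On this part, let every expert report $\E[\theta\mid M]$. The two parts together form a coherent family whose aggregate first-order stochastically dominates $H$. Its value is therefore at least $V^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mean}]
Let $H$ be implementable with mean $p+e$, where $e\geq0$. Then $e=\int_{u_0}^1h$ and $u_0\geq p$. Apply Jensen's inequality on $(p,1)$ to the function $h\1\{u>u_0\}$ and the convex map $\phi(x)=x/(1-x)$. By \eqref{e:event},
\[
(1-p)\,\phi\Big(\frac e{1-p}\Big)\leq(\nu-1)p,
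\qquad\text{so}\qquad
\frac e{1-p}\leq x_\nu:=\frac{(\nu-1)p}{1+(\nu-2)p}.
\]
The distribution that puts probability $p$ on $1$ and probability $1-p$ on $x_\nu$ satisfies \eqref{e:event} with equality. The largest mean is thus $p+(1-p)x_\nu$, which is the stated expression.

Each test in Theorem \ref{t:main} becomes weaker as its packing number rises, so larger packing numbers give a larger implementable set. Conversely, $x_\nu$ is strictly increasing in $\nu$. Inclusion of the implementable sets for a binary prior therefore orders the values of $\nu$, and by reflection it orders the values of $\tilde\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arieli and Babichenko(2019)]{AB19}
Arieli, I., and Y. Babichenko (2019): ``Private Bayesian Persuasion,'' \emph{Journal of Economic Theory}, 182.

\bibitem[Arieli and Babichenko(2022)]{AB22}
Arieli, I., and Y. Babichenko (2022): ``A Population's Feasible Posterior Beliefs,'' \emph{Proceedings of the ACM Conference on Economics and Computation}.

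\bibitem[Arieli et~al.(2021)]{ABST}
Arieli, I., Y. Babichenko, F. Sandomirskiy, and O. Tamuz (2021): ``Feasible Joint Posterior Beliefs,'' \emph{Journal of Political Economy}, 129.

\bibitem[Blackwell(1953)]{Blackwell}
Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24.

\bibitem[Burdzy and Pitman(2020)]{BP}
Burdzy, K., and J. Pitman (2020): ``Bounds on the Probability of Radically Different Opinions,'' \emph{Electronic Communications in Probability}, 25.

\bibitem[Cichomski and Os\k{e}kowski(2022)]{CO}
Cichomski, S., and A. Os\k{e}kowski (2022): ``Doob's Estimate for Coherent Random Variables and Maximal Operators on Trees,'' arXiv preprint.

\bibitem[Dawid et~al.(1995)]{DDM}
Dawid, A.~P., M.~H. DeGroot, and J. Mortera (1995): ``Coherent Combination of Experts' Opinions,'' \emph{Test}, 4.

\bibitem[Dubins and Pitman(1980)]{DP}
Dubins, L.~E., and J. Pitman (1980): ``A Maximal Inequality for Skew Fields,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 52.

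\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P., and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127.

\bibitem[Kertz and R\"osler(1990)]{KR}
Kertz, R.~P., and U. R\"osler (1990): ``Martingales with Given Maxima and Terminal Distributions,'' \emph{Israel Journal of Mathematics}, 69.

\bibitem[Kolotilin(2018)]{Kolotilin}
Kolotilin, A. (2018): ``Optimal Information Disclosure: A Linear Programming Approach,'' \emph{Theoretical Economics}, 13.

\bibitem[Kolotilin and Wolitzky(2024)]{KW}
Kolotilin, A., and A. Wolitzky (2024): ``Distributions of Posterior Quantiles via Matching,'' arXiv preprint.

\bibitem[Moulin(1980)]{Moulin}
Moulin, H. (1980): ``On Strategy-Proofness and Single Peakedness,'' \emph{Public Choice}, 35.

\bibitem[Naor and Wool(1998)]{NW}
Naor, M., and A. Wool (1998): ``The Load, Capacity, and Availability of Quorum Systems,'' \emph{SIAM Journal on Computing}, 27.

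\bibitem[Sion(1958)]{Sion}
Sion, M. (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8.

\bibitem[Strassen(1965)]{Strassen}
Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36.

\end{thebibliography}

\end{document}
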